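\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\bv}[1]{\langle #1\rangle}

\title[A short proof of the coherent extension theorems]
{A short proof of the coherent extension theorems for partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the coherent forms of the
Herwig--Lascar and Hodkinson--Otto extension theorems, which are due to Siniora
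and Solecki. The proof iterates one construction, based on linear algebra over
the two-element field, starting from the symmetric group of the given structure.
One step extends all partial automorphisms coherently, two steps give Gaifman
clique faithfulness, and $n$ steps exclude homomorphic images of forbidden
structures with at most $n$ points.
\end{abstract}

\maketitle

\section{Introduction}

Siniora and Solecki \cite{SS} showed that, in the theorems of Herwig--Lascar
\cite{HL} and Hodkinson--Otto \cite{HO}, the extensions of partial automorphisms
can be chosen so as to respect composition. The aim of this paper is to derive
both of their results, stated below as Theorems~\ref{T:HL} and~\ref{T:HO}, from
a single elementary construction. No earlier extension theorem is assumed.

Structures are taken in a fixed relational language $\mathcal L$, which need not
be finite. Substructures are induced and may be empty, and a subset of a
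structure is identified with the substructure it carries. We write $\Part(A)$
for the set of \emph{partial automorphisms} of $A$, that is, of isomorphisms
between substructures of $A$.

\begin{definition}
A map $\phi$ from $\Part(A)$ to a group is \emph{coherent} if
\[
\phi(p_1\circ p_2)=\phi(p_1)\phi(p_2)\quad\text{whenever}\quad
\range(p_2)=\dom(p_1).
\]
A finite structure $B\supseteq A$ is a \emph{coherent EPPA-extension} of $A$ if
there is a coherent map $\phi\colon\Part(A)\to\Aut(B)$ with $p\subseteq\phi(p)$
for all $p$. A class of finite structures has \emph{coherent EPPA} if it contains
a coherent EPPA-extension of each of its members.
\end{definition}

Here EPPA abbreviates ``extension property for partial automorphisms.'' We
consider two kinds of constraints on the extension.

\begin{definition}
Let $\mathcal F$ be a family of structures. A structure is
\emph{$\mathcal F$-free} if no member of $\mathcal F$ has a homomorphism to it.
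The finite $\mathcal F$-free structures form the class $\Forb_h(\mathcal F)$. The
finite structures into which no member of $\mathcal F$ embeds form the class
$\Forb_e(\mathcal F)$.
\end{definition}

\begin{definition}
A structure is a \emph{Gaifman clique} if any two distinct points of it occur
together in a tuple belonging to one of its relations. An extension $B$ of $A$
is \emph{Gaifman clique faithful} if each Gaifman clique in $B$ is mapped into
$A$ by some automorphism of $B$.
\end{definition}

The next three statements are Theorems 1.7, 1.10 and 1.12 of \cite{SS}.

\begin{theorem}\label{T:classes}
Let $\mathcal F$ be a family of finite structures.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The class $\Forb_h(\mathcal F)$ has coherent EPPA, provided that it is a
Fra\"{\i}ss\'e class and $\mathcal F$ is finite.
\item The class $\Forb_e(\mathcal F)$ has coherent EPPA, provided that
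$\mathcal F$ consists of Gaifman cliques.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:HL}
Let $A$ be a finite structure and $\mathcal F$ a finite family of finite
structures. Suppose that $A$ is a substructure of an $\mathcal F$-free structure
$M$, finite or infinite, whose automorphisms extend all members of $\Part(A)$.
Then $A$ has an $\mathcal F$-free coherent EPPA-extension.
\end{theorem}

\begin{theorem}\label{T:HO}
Every finite structure has a Gaifman clique faithful coherent EPPA-extension.
\end{theorem}

As in \cite{SS}, the first theorem is a quick consequence of the other two.

\begin{proof}[Proof of Theorem~\ref{T:classes}]
(i) Embed $A\in\Forb_h(\mathcal F)$ in the Fra\"{\i}ss\'e limit $M$ of the class.
All finite substructures of $M$ are $\mathcal F$-free, hence so is $M$. Since $M$
is homogeneous, Theorem~\ref{T:HL} applies.

(ii) Given $A\in\Forb_e(\mathcal F)$, take $B$ from Theorem~\ref{T:HO}. A copy in
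$B$ of a member of $\mathcal F$ could be moved into $A$ by an automorphism. So
there is no such copy.
\end{proof}

We now compare our argument with earlier ones. The proof of Theorem~\ref{T:HL} in
\cite{SS} follows \cite{HL} through stretched structures, the counting of types,
and special extensions, and Theorem~\ref{T:HO} needs a further construction. The
simplest proof known to us is that of Hubi\v{c}ka, Kone\v{c}n\'y and
Ne\v{s}et\v{r}il \cite{HKN}, which also covers unary functions and permutations
of the language. It uses three constructions, with a verification of coherence
for each: the first gives an unrestricted extension, the second makes it
faithful, and the third is iterated to unwind induced cycles. Small substructures
are then mapped to tree amalgamations of copies of $A$. Without coherence,
Theorem~\ref{T:HL} can also be reached from the Ribes--Zalesski\u{\i} theorem by
way of Ash's theorem; see Auinger, Bitterlich and Otto \cite{ABO}.

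Here one construction does the work of all three, and its coherence is the
cancellation of an involution. The analysis of cycles and tree amalgamations is
replaced by a dichotomy, Lemma~\ref{L:split}: after the construction, every set
either lies in a copy of $A$ or splits into two smaller sets whose overlap
projects into a copy of $A$. Theorem~\ref{T:HO} follows because a clique cannot
split, and Theorem~\ref{T:HL} follows by induction on the size of the set. This
dichotomy, and the use of the same construction to get started, are what we
believe to be new.

Several ingredients are borrowed. Our group is a version of the elementary
abelian extension associated with the mod~$2$ homology cover of a graph. Auinger
and Steinberg \cite{AS} iterated such extensions to prove the
Ribes--Zalesski\u{\i} theorem. The splitting comes from the walls of this cover,
for which see Wise \cite[Section~10.3]{W} and Arzhantseva, Guentner and
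\v{S}pakula \cite{AGS}. Points decorated with valuations go back to \cite{HO},
and two-valued valuations are used in \cite{HKN}, where one also finds the idea
of gluing maps into $M$ along copies of $A$. The order preserving extension of
partial bijections is used in \cite{SS}, and formula \eqref{E:phi} has the same
shape as the one behind the coherence criterion of \cite[Lemma~4.17]{BCHK}.

Section~\ref{S:con} contains the construction and its properties.
Theorem~\ref{T:HL} is proved in Section~\ref{S:HL}, and Theorem~\ref{T:HO} in
Section~\ref{S:HO}.

\section{Construction of Coherent Extensions}\label{S:con}

We work with group actions on sets and add the relations afterwards. In
Section~\ref{S:sys} we describe these actions, in Section~\ref{S:lift} we build a
new action from a given one, and in Section~\ref{S:two} we prove two lemmas about
the result.

\emph{A finite structure $A$ is fixed for the rest of the paper.}

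\subsection{Extending partial automorphisms to permutations}\label{S:sys}

\begin{definition}
A \emph{system} $(B,G,\phi)$ consists of a finite set $B\supseteq A$, a finite
group $G$ acting on $B$ with $B=\bigcup_{g\in G}gA$, and a coherent map
$\phi\colon\Part(A)\to G$ such that $\phi(p)a=p(a)$ for all $p\in\Part(A)$ and
$a\in\dom(p)$. The sets $gA$, for $g\in G$, are the \emph{copies of $A$}. The
system is \emph{exact} if, for each $g\in G$, the restriction of $g$ to
$\{a\in A\mid ga\in A\}$ belongs to $\Part(A)$.
\end{definition}

There is always a system with $B=A$. Order $A$ linearly, and let $\phi_0(p)$ be
the union of $p$ with the increasing bijection from $A\setminus\dom(p)$ to
$A\setminus\range(p)$. Increasing bijections compose to increasing bijections, so
$\phi_0$ is coherent. We call $(A,\Sym(A),\phi_0)$ the \emph{initial system}. In
general it is not exact.

\emph{Whenever $(B,G,\phi)$ is exact, we regard $B$ as a structure by setting}
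\begin{equation}\label{E:rel}
R^B=\{g\bar a\mid g\in G,\ \bar a\in R^A\}\qquad(R\in\mathcal L).
\end{equation}
Then $G$ acts on $B$ by automorphisms. If $\bar a\in R^A$ and all entries of
$g\bar a$ lie in $A$, then $g\bar a\in R^A$ by exactness. Thus $A$ is a
substructure of $B$, and \emph{$B$ is a coherent EPPA-extension of $A$}.

\subsection{Lifting a system}\label{S:lift}

Let $(B,G,\phi)$ be a system, not necessarily exact. We define a new system
$(B',G',\phi')$, called its \emph{lift}.

For $g\in G$ and $D\subseteq A$, give the set $gD$ the structure that makes
$g\colon D\to gD$ an isomorphism. The structures $gD$ obtained in this way are
called \emph{faces}. There are finitely many faces, $G$ permutes them, and a
substructure of a face is a face. Different faces may have the same underlying
set; however, if the system is exact, then all faces are substructures of $B$.
We write $K\le N$ if $K$ is a substructure of $N$, while $x\in K$ and
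$X\subseteq K$ refer only to the underlying set of $K$. An \emph{edge} is a pair
$(K,N)$ of faces with $K\le N$, where $K=N$ is allowed.

Let $U$ and $V$ be the vector spaces over $\mathbb F_2$ with basis vectors
$\bv K$ and $\bv{K,N}$ indexed by the faces and by the edges, respectively. The
group $G$ acts linearly on both, and its action commutes with the linear map
\[
\partial\colon V\to U,\qquad \partial\bv{K,N}=\bv K+\bv N.
\]
For $x\in B$, put
\[
U_x=\operatorname{span}\{\bv K\mid x\in K\},\qquad
V_x=\operatorname{span}\{\bv{K,N}\mid x\in K\}.
\]
Note that $\partial V_x\subseteq U_x$ and $gV_x=V_{gx}$.

Let $\Omega$ be the finite set of pairs $[x,v]=(x,\,v+V_x)$ with $x\in B$ and
$v\in V$, and let $\pi[x,v]=x$. We identify each $a\in A$ with
$[a,0]\in\Omega$. The semidirect product $V\rtimes G$, with multiplication
$(c,g)(d,k)=(c+gd,\,gk)$, acts on $\Omega$ and on $U$ by
\[
(c,g)[x,v]=[gx,\,c+gv],\qquad (c,g)u=\partial c+gu.
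\]
In particular,
\begin{equation}\label{E:copy}
(c,g)a=[ga,c]\qquad\text{for }a\in A.
\end{equation}
Let $G'$ be the stabiliser of the vector $\bv A\in U$, and let $B'\subseteq\Omega$
be the union of the $G'$-orbits of the points of $A$:
\[
G'=\{(c,g)\mid \partial c=\bv A+\bv{gA}\},\qquad B'=\bigcup_{g'\in G'}g'A.
\]
(One may picture $c$ as a walk from the face $A$ to the face $gA$, with edges
counted modulo $2$. The point $[ga,c]$ forgets the edges whose faces both
contain $ga$.)

It remains to define $\phi'$. For $D\subseteq A$, let
$t_D=(\bv{D,A},1)\in V\rtimes G$. For $p\in\Part(A)$ with domain $D$ and range
$E$, put
\begin{equation}\label{E:phi}
\phi'(p)=t_E\,(0,\phi(p))\,t_D.
\end{equation}

\begin{lemma}
$(B',G',\phi')$ is a system.
\end{lemma}

\begin{proof}
The element $t_D$ interchanges the vectors $\bv A$ and $\bv D$. It fixes each
point $a\in D$, because $\bv{D,A}\in V_a$. The element $(0,\phi(p))$ sends each
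$a\in D$ to $p(a)$, and it sends $\bv D$ to $\bv E$, because $p$ is an
isomorphism. So $\phi'(p)$ extends $p$, and its three factors act in turn by
$\bv A\mapsto\bv D\mapsto\bv E\mapsto\bv A$, which shows that $\phi'(p)\in G'$.

If $\range(p_2)=\dom(p_1)=E$, then the two factors $t_E$ in the middle of
$\phi'(p_1)\phi'(p_2)$ cancel. Coherence of $\phi$ now gives coherence of
$\phi'$.
\end{proof}

\subsection{Two lemmas on the lift}\label{S:two}

We keep the notation of Section~\ref{S:lift}.

\begin{lemma}\label{L:exact}
The lift of any system is exact.
\end{lemma}

\begin{proof}
Let $g'=(c,g)\in G'$ and $D=\{a\in A\mid g'a\in A\}$. By \eqref{E:copy}, for each
$a\in D$ we have $g'a=ga\in A$ and $c\in V_{ga}$. Hence $c$ is a sum of vectors
$\bv{K,N}$ for which $K$ contains the set $gD$.

Define a linear map $\lambda\colon U\to\mathbb F_2$ by letting $\lambda\bv K=1$
exactly when the face $gD$ is a substructure of $K$. If $K\le N$ and $K$ contains
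the set $gD$, then $K$ and $N$ induce the same structure on this set, so
$\lambda\bv K=\lambda\bv N$. It follows that $\lambda(\partial c)=0$, and
therefore $\lambda\bv A=\lambda\bv{gA}=1$. So the face $gD$ is a substructure of
$A$. This says that the restriction of $g$ to $D$, which is also the restriction
of $g'$ to $D$, belongs to $\Part(A)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L:split}
Assume that $(B,G,\phi)$ is exact, and let $S\subseteq B'$. Then either $S$ is
contained in a copy of $A$ in $B'$, or $S$ is the union of two proper subsets
$S_0$ and $S_1$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item for each $g'\in G'$, the set $S\cap g'A$ is contained in $S_0$ or in $S_1$;
\item $\pi(S_0\cap S_1)$ is contained in a copy of $A$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=[x,v]\in\Omega$ and let $e=(K,N)$ be an edge. If $x\notin K$, then the
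coordinate $v(e)$ of $v$ at $e$ depends only on $s$, and we denote it by $s(e)$.
If $x\in K$, we leave $s(e)$ undefined.

\smallskip
\textbf{Case 1.} \emph{There is an edge $e=(K,N)$ at which points of $S$ take
both values $0$ and $1$.}

For $i=0,1$, let $S_i$ consist of those $s\in S$ for which $s(e)$ is equal to $i$
or is undefined. These are proper subsets with union $S$. By \eqref{E:copy}, the
only value that a point of $(c,g)A$ can take at $e$ is $c(e)$, which gives (i).
Also $\pi(S_0\cap S_1)\subseteq K$, which gives (ii).

\smallskip
\textbf{Case 2.} \emph{There is no such edge.}

We can then choose $c\in V$ with $c(e)=s(e)$ whenever $s\in S$ and $s(e)$ is
defined. This means that
\[
S=\{[x,c]\mid x\in X\},\qquad\text{where } X=\pi(S).
\]
We will alter $c$, without changing these points, so that it becomes the first
coordinate of an element of $G'$.

Put $z=\bv A+\partial c$, and let $x\in X$. Since $[x,c]\in B'$, there are
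$(d,k)\in G'$ and $a\in A$ with $[x,c]=[ka,d]$. So $x\in kA$ and $c+d\in V_x$,
and therefore
\[
z=\bv{kA}+\partial(c+d)\in U_x.
\]
As this holds for all $x\in X$, we have $z=\bv{K_1}+\dots+\bv{K_m}$ for distinct
faces $K_j$, each of which contains $X$. The coordinates of $\partial c$ sum to
$0$, so $m$ is odd. In particular $m\ge1$, so $X\subseteq gA$ for some $g\in G$.

By exactness, all faces are substructures of $B$. Hence the substructure $X$ of
$B$ is a face, with $X\le gA$ and $X\le K_j$ for all $j$. Put
\[
w=\bv{X,gA}+\sum_{j=1}^m\bv{X,K_j}.
\]
Since $m+1$ is even, $\partial w=\bv{gA}+z$. Thus
$\partial(c+w)=\bv A+\bv{gA}$, that is, $g'=(c+w,\,g)$ belongs to $G'$. For
$x\in X$ we have $g^{-1}x\in A$ and $w\in V_x$, so
\[
g'(g^{-1}x)=[x,\,c+w]=[x,c].
\]
Therefore $S\subseteq g'A$.
\end{proof}

\emph{From now on, $(B_0,G_0,\phi_0)$ is the initial system and
$(B_{n+1},G_{n+1},\phi_{n+1})$ is the lift of $(B_n,G_n,\phi_n)$.} By
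Lemma~\ref{L:exact}, these systems are exact for $n\ge1$. So each $B_n$ with
$n\geq 1$ is a coherent EPPA-extension of $A$.

\section{The Coherent Herwig--Lascar Extension Theorem}\label{S:HL}

\emph{In this section, $M\supseteq A$ is a fixed structure such that each member
of $\Part(A)$ extends to an automorphism of $M$.} We show that subsets of $B_n$
with at most $n$ points map homomorphically to $M$. The induction requires maps
with a slightly stronger property.

\begin{definition}
Let $(B,G,\phi)$ be an exact system and $S\subseteq B$. A map $h\colon S\to M$ is
\emph{good} if for each $g\in G$ there is $f\in\Aut(M)$ such that
\[
h(ga)=f(a)\qquad\text{for all $a\in A$ with $ga\in S$.}
\]
\end{definition}

By \eqref{E:rel}, a good map is a homomorphism. A good map followed by an
automorphism of $M$ is again good.

\begin{lemma}\label{L:base}
In an exact system $(B,G,\phi)$, each subset of a copy of $A$ has a good map.
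\end{lemma}

\begin{proof}
For $S\subseteq kA$, let $h(x)=k^{-1}x\in A\subseteq M$. Given $g\in G$, the map
$a\mapsto h(ga)=k^{-1}ga$ on $\{a\in A\mid ga\in S\}$ belongs to $\Part(A)$ by
exactness. It therefore extends to an automorphism of $M$.
\end{proof}

\begin{lemma}\label{L:good}
For $n\ge1$, each subset of $B_n$ with at most $n$ points has a good map.
\end{lemma}

\begin{proof}
The case $n=1$ follows from Lemma~\ref{L:base}. Assume the statement for $n$, and
let $S\subseteq B_{n+1}$ have at most $n+1$ points. By Lemma~\ref{L:base}, we may
suppose that $S$ lies in no copy of $A$. Write $S=S_0\cup S_1$ as in
Lemma~\ref{L:split}. The sets $\pi(S_i)\subseteq B_n$ have at most $n$ points, so
there are good maps $h_i\colon\pi(S_i)\to M$ for $i=0,1$.

By Lemma~\ref{L:split}(ii), the set $Y=\pi(S_0\cap S_1)$ lies in $kA$ for some
$k\in G_n$. Since $h_i$ is good, there is $f_i\in\Aut(M)$ with
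$h_i(y)=f_i(k^{-1}y)$ for all $y\in Y$. After replacing $h_i$ by
$f_i^{-1}\circ h_i$, we may assume that $h_0$ and $h_1$ agree on $Y$. Then
\[
h(s)=h_i(\pi(s))\qquad\text{for } s\in S_i
\]
is a well-defined map from $S$ to $M$.

To see that $h$ is good, let $g'=(c,g)\in G_{n+1}$. By Lemma~\ref{L:split}(i),
there is $i$ with $S\cap g'A\subseteq S_i$. Take $f\in\Aut(M)$ witnessing that
$h_i$ is good for $g$. If $a\in A$ and $g'a\in S$, then
$ga=\pi(g'a)\in\pi(S_i)$ by \eqref{E:copy}, and so $h(g'a)=h_i(ga)=f(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:HL}]
Choose $n\ge1$ so that each member of $\mathcal F$ has at most $n$ points. We
know that $B_n$ is a coherent EPPA-extension of $A$. If some $F\in\mathcal F$ had
a homomorphism to $B_n$, then by Lemma~\ref{L:good} the image would have a
homomorphism to $M$, and hence so would $F$. Since $M$ is $\mathcal F$-free, we
conclude that $B_n$ is $\mathcal F$-free.
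\end{proof}

\section{The Coherent Hodkinson--Otto Extension Theorem}\label{S:HO}

\begin{proof}[Proof of Theorem~\ref{T:HO}]
We show that the coherent EPPA-extension $B_n$ is Gaifman clique faithful for
every $n\ge2$. It comes from the lift of an exact system, so Lemma~\ref{L:split}
applies to any Gaifman clique $S\subseteq B_n$. Suppose that $S=S_0\cup S_1$ as
in that lemma, and pick $s\in S\setminus S_0$ and $t\in S\setminus S_1$. These
points are distinct, so they occur together in a tuple of some relation. By
\eqref{E:rel} they lie in a common copy of $A$, contrary to
Lemma~\ref{L:split}(i). Hence $S\subseteq gA$ for some $g\in G_n$, and the
automorphism $g^{-1}$ maps $S$ into $A$.
\end{proof}

Thus, for $n\geq2$, the single structure $B_n$ witnesses both theorems. It is
built from $A$ and $n$ alone, and it serves for every $M$ and every family
$\mathcal F$ as in Theorem~\ref{T:HL} whose members have at most $n$ points.

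\end{document}
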